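\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\gg}{\mathfrak{g}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\gi}{\mathfrak{i}}
\newcommand{\gj}{\mathfrak{j}}
\newcommand{\gs}{\mathfrak{s}}
\newcommand{\red}{/\!\!/}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}
\numberwithin{equation}{section}

\title{Uniqueness of the symplectic base\\[1ex]
\large A proof by minimal isotropic ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Baues and Cort\'es proved that all complete sequences of symplectic reductions of a symplectic Lie group end in isomorphic irreducible symplectic Lie groups. We give a short, self-contained proof of their theorem. It rests on the observation that two minimal isotropic ideals of a symplectic Lie algebra are orthogonal or have isomorphic reductions. The argument is valid over every field.
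\end{abstract}

\section{Introduction}

A Lie group with a left-invariant symplectic form is known as a \emph{symplectic Lie group}. If the group is simply connected, it is determined by its \emph{symplectic Lie algebra} $(\gg,\omega)$, where $\omega$ is a non-degenerate two-cocycle on $\gg$. Every non-zero isotropic ideal $\gi$ of $\gg$ gives rise to a smaller symplectic Lie algebra $\gi^\perp/\gi$, the \emph{symplectic reduction}. This operation underlies the double extension constructions of Medina and Revoy \cite{MR} and of Dardi\'e and Medina \cite{DM}. Its general theory was developed by Baues and Cort\'es \cite{BC}.

\paragraph{The uniqueness theorem}
Repeated reduction leads to a symplectic Lie algebra without non-zero isotropic ideals, which is called an \emph{irreducible symplectic base} of $(\gg,\omega)$. Each step involves a choice, and even the number of steps may vary. The main theorem of the reduction theory, \cite[Theorem 3.4]{BC},\footnote{Numbered references to \cite{BC} follow the second arXiv version.} states that nevertheless \emph{any two irreducible symplectic bases of $(\gg,\omega)$ are isomorphic}. The purpose of this note is to give a simpler proof of this result, see Theorem \ref{thm:unique}.

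\paragraph{Earlier work}
The proof in \cite[Section 3.1]{BC} compares one isotropic ideal with an entire reduction sequence. The sequence is first lifted to a chain of isotropic subalgebras of $\gg$ (Proposition 3.1). This chain is shown to induce a reduction sequence on any other reduction of $\gg$ (Proposition 3.2). The last terms of the two sequences are then identified through a third subquotient (Proposition 3.3), and an induction on the maximal length of a reduction sequence completes the argument.

More recently, Abouqateb, Benayadi and Dani \cite{ABD} have described how solvable symplectic Lie algebras are built from irreducible ones, and have reproved the structure theorem for the latter. A\"{\i}t Aissa, El Bourkadi and Mansouri \cite{AEM} classify the real irreducible algebras, and quote the uniqueness of the base from \cite{BC}. We know of no earlier proof of uniqueness other than the original one.

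\paragraph{Minimal isotropic ideals}
We compare only the \emph{first} steps of two reduction sequences, and we arrange that both steps are taken along \emph{minimal} ideals. If these ideals are orthogonal, their sum is an isotropic ideal and provides a common further reduction. If they are not orthogonal, the two reductions are already isomorphic (Proposition \ref{prop:minimal}). In either case induction on the dimension applies. No reduction sequence has to be lifted or transported, and none of the three propositions above is needed.

The advantage of minimal ideals is the following. The form $\omega$ is in general not invariant under the adjoint representation, so orthogonals of ideals need not be ideals. However, distinct minimal ideals commute, and for two commuting ideals the cocycle identity says that the pairing between them \emph{is} invariant. It is therefore zero or non-degenerate, as in Schur's lemma.

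The pattern of the induction is the textbook one for the Jordan--H\"older theorem, compare also Newman's lemma \cite{N}. Splitting off two dually paired isotropic subspaces is a standard device in the Witt theory of forms, see \cite{QSS} for a general setting. An intersection of two orthogonals also serves to compare subquotients in \cite[Proposition 3.3]{BC}. No result from these sources is assumed below.

\subsection*{Notation and conventions}

\paragraph{Ground fields.}
All vector spaces and Lie algebras are finite-dimensional over a field $k$. In \cite{BC} the characteristic of $k$ is zero. Here it is arbitrary.

\paragraph{Symplectic vector spaces.}
Let $\omega$ be a non-degenerate alternating form on a vector space. We write $W^\perp$ for the orthogonal of a subspace $W$. Then $(W^\perp)^\perp=W$ and $(U\cap W)^\perp=U^\perp+W^\perp$. A subspace on which $\omega$ vanishes is \emph{isotropic}.

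\paragraph{Symplectic Lie algebras.}
A non-degenerate alternating form $\omega$ on a Lie algebra $\gg$ is \emph{symplectic} if
\begin{equation}\label{eq:closed}
\omega([x,y],z)+\omega([y,z],x)+\omega([z,x],y)=0
\quad\text{for all } x,y,z\in\gg .
\end{equation}
We usually omit the form from the notation. The symbol $\cong$ always refers to an isomorphism which preserves both the bracket and the form. An ideal of $\gg$ is \emph{minimal} if it is minimal among the non-zero ideals of $\gg$.

\section{Basic concepts}

In this section we recall the notions from \cite{BC} which enter the statement of the theorem, and we verify the elementary facts about them that will be used.

\subsection{Symplectic reduction}

Let $\gi$ be an isotropic ideal of a symplectic Lie algebra $\gg$. For $x,y\in\gi^\perp$ and $z\in\gi$, the last two terms of \eqref{eq:closed} vanish. Hence $\gi^\perp$ is a subalgebra. The restriction of $\omega$ to $\gi^\perp$ has kernel $\gi$, so that
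\[
\gg\red\gi := \gi^\perp/\,\gi
\]
is a symplectic Lie algebra of dimension $\dim\gg-2\dim\gi$. It is the \emph{reduction} of $\gg$ along $\gi$. Reduction can be carried out in stages:

\begin{Lem}\label{lem:stages}
If $\gi\subseteq\ga$ are isotropic ideals of $\gg$, then $\gg\red\ga$ is isomorphic to a reduction of $\gg\red\gi$.
\end{Lem}

\begin{proof}
We have $\gi\subseteq\ga\subseteq\ga^\perp\subseteq\gi^\perp$. Thus $\ga/\gi$ is an isotropic ideal of $\gg\red\gi$ with orthogonal $\ga^\perp/\gi$, and $(\ga^\perp/\gi)/(\ga/\gi)\cong\ga^\perp/\ga$.
\end{proof}

\subsection{Irreducible bases}

\begin{Def}
A symplectic Lie algebra is \emph{irreducible} if its only isotropic ideal is $\{0\}$. An \emph{irreducible symplectic base} of $\gg$, or \emph{base} for short, is the last term of a sequence
\[
\gg=\gg_0,\ \gg_1,\ \ldots,\ \gg_\ell \qquad (\ell\geq 0),
\]
in which each $\gg_{r+1}$ is isomorphic to a reduction of $\gg_r$, and $\gg_\ell$ is irreducible.
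\end{Def}

Bases exist, because reduction along a non-zero ideal lowers the dimension. By definition, a base of a reduction of $\gg$ is a base of $\gg$, and isomorphic symplectic Lie algebras have the same bases.

\section{Uniqueness of the symplectic base}

We first compare the reductions along two minimal isotropic ideals. The uniqueness theorem then follows by induction.

\subsection{Reduction along minimal ideals}

\begin{Prop}\label{prop:minimal}
Let $\gi$ and $\gj$ be minimal ideals of a symplectic Lie algebra $\gg$, both isotropic. If $\omega(\gi,\gj)\neq\{0\}$, then $\gg\red\gi\cong\gg\red\gj$.
\end{Prop}

\begin{proof}
Since $\gi$ is isotropic, $\gi\neq\gj$. By minimality, $[\gi,\gj]\subseteq\gi\cap\gj=\{0\}$. For $x\in\gg$, $y\in\gi\cap\gj^\perp$ and $z\in\gj$, we therefore have $[y,z]=0$ and $[z,x]\in\gj$, so \eqref{eq:closed} reduces to $\omega([x,y],z)=0$. This shows that $\gi\cap\gj^\perp$ is an ideal of $\gg$. By assumption it is properly contained in $\gi$, hence
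\[
\gi\cap\gj^\perp=\{0\} .
\]
By symmetry, $\gj\cap\gi^\perp=\{0\}$, and taking orthogonals gives $\gj^\perp+\gi=\gg$. Thus $\gg=\gi\oplus\gj^\perp$ as a vector space. Since $\gi\subseteq\gi^\perp$, it follows that
\[
\gi^\perp=\gi\oplus\gs, \quad\text{where } \gs:=\gi^\perp\cap\gj^\perp .
\]
The quotient map $\gi^\perp\to\gg\red\gi$ preserves brackets and forms, so it restricts to an isomorphism of the subalgebra $\gs$ with $\gg\red\gi$. Exchanging $\gi$ and $\gj$, we obtain $\gg\red\gi\cong\gs\cong\gg\red\gj$.
\end{proof}

\subsection{The uniqueness theorem}

\begin{Th}[Baues--Cort\'es]\label{thm:unique}
Any two irreducible symplectic bases of a symplectic Lie algebra $\gg$ are isomorphic.
\end{Th}

\begin{proof}
We use induction on $\dim\gg$. If $\gg$ is irreducible, in particular if $\gg=\{0\}$, every base is isomorphic to $\gg$. Assume that $\gg$ is not irreducible, and let $\gb$ and $\gb'$ be two bases.

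Omitting the reductions along zero ideals, we see that $\gb$ is a base of $\gg\red\ga$ for some isotropic ideal $\ga\neq\{0\}$. Choose a minimal ideal $\gi$ of $\gg$ contained in $\ga$. Then $\gi$ is isotropic and, by Lemma \ref{lem:stages}, $\gb$ is a base of $\gg\red\gi$. In the same way, $\gb'$ is a base of $\gg\red\gj$ for some isotropic minimal ideal $\gj$.

By the induction hypothesis, each of $\gg\red\gi$ and $\gg\red\gj$ has only one base up to isomorphism. To obtain $\gb\cong\gb'$, it is thus enough to find a base which is common to both.

If $\omega(\gi,\gj)=\{0\}$, then $\gi+\gj$ is an isotropic ideal, and by Lemma \ref{lem:stages} any base of $\gg\red(\gi+\gj)$ will do. If $\omega(\gi,\gj)\neq\{0\}$, then $\gg\red\gi\cong\gg\red\gj$ by Proposition \ref{prop:minimal}, and $\gb$ itself is a common base.
\end{proof}

\subsection{Consequences and an example}

The inheritance property \cite[Proposition 3.3]{BC}, which is the principal step of the original proof, now appears as a consequence.

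\begin{Cor}
For every isotropic ideal $\gi$ of $\gg$, the symplectic Lie algebras $\gg$ and $\gg\red\gi$ have the same bases.
\end{Cor}

\begin{proof}
A base of $\gg\red\gi$ is a base of $\gg$, and by Theorem \ref{thm:unique} every other base of $\gg$ is isomorphic to it.
\end{proof}

\paragraph{Symplectic Lie groups}
Let $k=\mathbb{R}$. As in \cite{BC}, the reduction of a symplectic Lie group $G$ along an isotropic normal subgroup with Lie algebra $\gi$ is understood to be the simply connected symplectic Lie group belonging to $\gg\red\gi$. An isomorphism of symplectic Lie algebras integrates to an isomorphism of the simply connected groups. The latter preserves the left-invariant forms, because it does so at the identity. Theorem \ref{thm:unique} therefore gives:

\begin{Cor}
Any two simply connected irreducible bases of a symplectic Lie group are isomorphic as symplectic Lie groups.
\end{Cor}

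Finally, we illustrate the situation of Proposition \ref{prop:minimal}.

\begin{Ex}[Dually paired minimal ideals]
Let $\gs$ be any symplectic Lie algebra and $V$ a simple $\gs$-module. Form the semi-direct sum $\gg=\gs\ltimes(V\oplus V^*)$, with $V\oplus V^*$ abelian. Let $\omega$ be the orthogonal sum of the form on $\gs$ and the form
\[
(v+\xi,\,w+\eta)\longmapsto \xi(w)-\eta(v)
\]
on $V\oplus V^*$. The latter is $\gs$-invariant, so $\omega$ satisfies \eqref{eq:closed}. Now $V$ and $V^*$ are isotropic minimal ideals which are not orthogonal. Their orthogonals are $\gs\ltimes V$ and $\gs\ltimes V^*$, respectively, and both reductions are isomorphic to $\gs$.
\end{Ex}

\begin{thebibliography}{9}

\bibitem{ABD} A.~Abouqateb, S.~Benayadi and O.~Dani, \emph{A complete description of solvable symplectic Lie algebras}, arXiv:2606.03449 (2026).

\bibitem{AEM} T.~A\"{\i}t Aissa, S.~El Bourkadi and M.~W.~Mansouri, \emph{Irreducible symplectic Lie algebras: classification and Lagrangian geometry}, arXiv:2612.21214 (2026).

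\bibitem{BC} O.~Baues and V.~Cort\'es, \emph{Symplectic Lie groups I--III}, arXiv:1307.1629v2 (2013); published as \emph{Symplectic Lie groups}, Ast\'erisque \textbf{379} (2016).

\bibitem{DM} J.-M.~Dardi\'e and A.~Medina, \emph{Double extension symplectique d'un groupe de Lie symplectique}, Adv.\ Math.\ \textbf{117} (1996), 208--227.

\bibitem{MR} A.~Medina and Ph.~Revoy, \emph{Groupes de Lie \`a structure symplectique invariante}, in: Symplectic geometry, groupoids, and integrable systems, Math.\ Sci.\ Res.\ Inst.\ Publ.\ \textbf{20}, Springer, 1991, 247--266.

\bibitem{N} M.~H.~A.~Newman, \emph{On theories with a combinatorial definition of ``equivalence''}, Ann.\ of Math.\ \textbf{43} (1942), 223--243.

\bibitem{QSS} H.-G.~Quebbemann, W.~Scharlau and M.~Schulte, \emph{Quadratic and Hermitian forms in additive and abelian categories}, J.\ Algebra \textbf{59} (1979), 264--289.

\end{thebibliography}

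\end{document}
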